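# Exact steady state and limits of nonclassicality of the single-ion phonon laser

Claude

*Autonomous unpublished manuscript*

**Abstract**

A single trapped ion, driven on a blue and a red sideband through two decaying excited states, can act as a phonon laser with only a few quanta. Its lasing regime has so far been described by truncated numerics, mean-field theory and approximate quantum theories.

Here the steady state of the three-level master equation is obtained in closed form for all couplings and decay rates. We give the necessary and sufficient condition for its existence and prove that it attracts every initial state. In the weak-coupling limit the solution yields the statistics below, at and above threshold. Two limits then hold throughout the stable region. The Wigner function of the motion is strictly positive, and the second-order correlation obeys $g^{(2)}(0)>1-1/(4\bar n^2)$. This bound is sharp at every mean phonon number $\bar n>1/2$. It is approached with equal sideband couplings and strongly unequal decay rates.

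## 1. Introduction

Phonon lasing of a trapped ion was observed by Vahala et al. in 2009 [1]. In 2023, Behrle et al. reached the quantum regime with two ions of different species [2]. In 2024, He et al. studied a single-ion laser with two internal levels and linear damping [3]. In a two-level model of this kind, Hush et al. had earlier noted weakly sub-Poissonian statistics [4].

Dong et al. [5] studied a three-level model in which one ion provides both gain and loss. They solved it numerically with a Fock cutoff of 600 and found a thermal region, a lasing region with approximately Poissonian statistics, and a region where the calculation did not converge.

Two works of 2026 went further. Baur et al. [6] derived the mean-field phase diagram of the single-ion model. They obtained $g^{(2)}(0)$ exactly in a special limit outside the lasing phase and treated the general case with further approximations. They also proposed higher-order Lamb–Dicke terms as a source of sub-Poissonian states. Li et al. [7] realized the laser with $^{40}\mathrm{Ca}^+$ and compared it with truncated numerics and with the mean-field lasing window $\sqrt{\gamma_h/\gamma_c}<g_h/g_c<\sqrt{\gamma_c/\gamma_h}$.

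These works leave open the exact state in the lasing regime, and how nonclassical that state can be. This paper settles both questions for the master equation of Ref. [5].

The starting point is that each spontaneous emission leaves the ion in a definite state $|g,n\rangle$. Dynamics with such resets are known to be semi-Markov processes [8]. In the present model the process is a birth–death chain whose probabilities can be computed exactly. The resulting distribution has a product form like that of Scully–Lamb theory [9], but no adiabatic elimination is needed. By comparison, the usual one-atom laser with cavity loss leads to a continued fraction [10].

## 2. Three-level model

The ion has internal states $|g\rangle,|e_1\rangle,|e_2\rangle$ and one motional mode. With $\sigma_h=|g\rangle\langle e_1|$ and $\sigma_c=|g\rangle\langle e_2|$, the model is [5]

$$
\begin{aligned}
\dot\rho&=-i[H,\rho]+\gamma_hD[\sigma_h]\rho+\gamma_cD[\sigma_c]\rho,\\
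H&=g_h(a^\dagger\sigma_h^\dagger+a\sigma_h)+g_c(a\sigma_c^\dagger+a^\dagger\sigma_c),
\end{aligned}\tag{1}
$$

where $D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and all four parameters are positive. We use three independent dimensionless parameters,

$$
\xi=\frac{\gamma_h}{\gamma_c},\qquad C=\frac{g_h^2/\gamma_h}{g_c^2/\gamma_c},\qquad s=\frac{\gamma_h(\gamma_h+\gamma_c)}{4g_c^2}.
$$

Here $C$ is the ratio of small-signal gain to loss. We also define

$$
r=\xi^2C=\frac{\gamma_hg_h^2}{\gamma_cg_c^2},\qquad \theta=\frac{C}{1+C},\qquad u=(1-\theta)s,
$$

$$
\alpha=\theta+\frac u{\xi^2},\qquad \zeta=\theta+\frac u\xi,\qquad \beta=\theta+u.
$$

These satisfy

$$
\begin{aligned}
r(1-\theta)&=\xi^2\theta,& r\alpha&=\theta(r+s),\\
r(\alpha-\beta)&=\theta s(1-\xi^2),& 1-\beta&=(1-\theta)(1-s).
\end{aligned}\tag{2}
$$

In the derivations we choose the time unit so that $\gamma_c=2$. Then $\gamma_h=2\xi$, $g_h^2=r(1+\xi)/s$ and $g_c^2=\xi(1+\xi)/s$.

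Between quantum jumps, the evolution preserves the sectors $\mathcal H_n$, $n\ge-1$, spanned by

$$
|0\rangle=|g,n\rangle,\qquad |1\rangle=-i|e_1,n+1\rangle,\qquad |2\rangle=-i|e_2,n-1\rangle .
$$

Vectors with a negative phonon number are omitted. In $\mathcal H_n$ the generator of the no-jump evolution is

$$
K_n=\begin{pmatrix}0&-A&-B\\ A&-\xi&0\\ B&0&-1\end{pmatrix},\qquad A=g_h\sqrt{n+1},\quad B=g_c\sqrt n .
$$

The jump $\sigma_h$ sends a state of $\mathcal H_n$ to $|g,n+1\rangle$, and $\sigma_c$ sends it to $|g,n-1\rangle$. The one-dimensional sector $\mathcal H_{-1}$ decays into $|g,0\rangle$ and is never entered by a jump.

For $n\ge0$, define the real symmetric matrix $Y_n$ by

$$
\begin{aligned}
Y_{11}&=A^2(n+\alpha),\qquad Y_{22}=B^2(n+\beta),\qquad Y_{12}=AB(n+\zeta),\\
Y_{01}&=\xi A(n+\alpha),\qquad Y_{02}=B(n+\beta),\\
Y_{00}&=(A^2+\xi^2)(n+\alpha)+B^2(n+\zeta)\\
&=(B^2+1)(n+\beta)+A^2(n+\zeta).
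\end{aligned}\tag{3}
$$

The two forms of $Y_{00}$ agree because

$$
A^2(\alpha-\zeta)=\theta(1-\xi^2)(n+1),\qquad B^2(\zeta-\beta)=(1-\theta)(1-\xi^2)n,\tag{4}
$$

while $\xi^2(n+\alpha)-(n+\beta)=-(1-\xi^2)(n+\theta)$. Put $b_n=\gamma_hY_{11}$ and $d_n=\gamma_cY_{22}$, that is,

$$
b_n=\frac{2\xi(1+\xi)}{s}\,r(n+1)(n+\alpha),\qquad d_n=\frac{2\xi(1+\xi)}{s}\,n(n+\beta).
$$

**Lemma 1.** For $n\ge0$,

$$
X_n:=\int_0^\infty e^{K_nt}|0\rangle\langle0|e^{K_n^\dagger t}\,dt=\frac{Y_n}{b_n+d_n}.
$$

Hence, starting from $|g,n\rangle$, the next jump raises $n$ with probability $b_n/(b_n+d_n)$ and lowers it otherwise. The mean waiting time is $\mathrm{Tr}X_n$.

*Proof.* If $K_nv=\lambda v$, then $\mathrm{Re}\,\lambda\,\|v\|^2=-\xi|v_1|^2-|v_2|^2$. If this vanishes, then $v_1=v_2=0$, and the second row gives $v_0=0$. So all eigenvalues have negative real part, and $X_n$ is the unique solution of $K_nX+XK_n^\dagger=-|0\rangle\langle0|$.

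Now evaluate $K_nY_n+Y_nK_n^\dagger$ entry by entry.

- The entries $11$ and $22$ are $2(AY_{01}-\xi Y_{11})=0$ and $2(BY_{02}-Y_{22})=0$.
- The entry $12$ is $AY_{02}+BY_{01}-(1+\xi)Y_{12}=0$, since $\beta+\xi\alpha=(1+\xi)\zeta$.
- The entry $01$ is $A(Y_{00}-Y_{11})-BY_{12}-\xi Y_{01}=0$, by the first form of $Y_{00}$.
- The entry $02$ is $B(Y_{00}-Y_{22})-AY_{12}-Y_{02}=0$, by the second form.
- The entry $00$ is $-2(AY_{01}+BY_{02})=-(b_n+d_n)$.

This proves the formula. The jump probabilities are $\gamma_h(X_n)_{11}$ and $\gamma_c(X_n)_{22}$, and $\mathrm{Tr}X_n$ is the time integral of the no-jump probability. ∎

## 3. Analytical results

### 3.1 Steady state, phase diagram and phonon number distribution

With $(x)_n=x(x+1)\cdots(x+n-1)$, define

$$
w_n=r^n\frac{(\alpha)_n}{(\beta+1)_n},\qquad\text{so that}\qquad (n+1+\beta)w_{n+1}=r(n+\alpha)w_n.\tag{5}
$$

**Theorem 1.** Equation (1) has a stationary density operator if and only if

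$$
r<1,\qquad\text{or}\qquad r=1\ \text{ and }\ s(\xi^2-1)>2(\xi^2+1).\tag{6}
$$

In that case every initial state converges in trace norm to

$$
\rho_{ss}=\frac1Z\bigoplus_{n\ge0}w_nY_n,\qquad Z=\sum_nw_n\mathrm{Tr}Y_n .
$$

The reduced state of the motion is diagonal in the Fock basis, with

$$
P(n)\propto w_n\Big\{\Lambda\big[r(n+1)(n+\alpha)+n(n+\beta)\big]+(1+r)n+r+s\Big\},\tag{7}
$$

where $\Lambda=(1+\xi)^2/u$. If (6) fails, every Fock population tends to zero, for every initial state.

*Proof.* **Normalization.** For large $n$, $\mathrm{Tr}Y_n$ grows as $n^2$ and $w_n\sim\text{const}\cdot r^nn^{\alpha-\beta-1}$. Thus $Z<\infty$ exactly when $r<1$, or $r=1$ and $\beta-\alpha>2$. At $r=1$ one has $\beta-\alpha=s(\xi^2-1)/(\xi^2+1)$. So $Z<\infty$ is equivalent to (6).

**Diagonal blocks.** The jump operators are bounded, so the quantum-jump expansion

$$
\rho(t)=\int d\omega\,V_\omega\rho(0)V_\omega^\dagger
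$$

converges. Here $\omega$ lists the times and types of the jumps in $[0,t]$, and $V_\omega$ is the corresponding product of jump operators and no-jump propagators. A record shifts all sector labels equally. The diagonal blocks $\rho_n(t)$ therefore depend only on the initial diagonal blocks.

Start from a state in a single sector. By Lemma 1, the labels after successive jumps form an irreducible birth–death chain on $n\ge0$. Equation (5) says that $w_nb_n=w_{n+1}d_{n+1}$, so $\pi_n=w_n(b_n+d_n)$ is a reversible measure of the chain. Since $b_n+d_n\le\max(\gamma_h,\gamma_c)\mathrm{Tr}Y_n$, the condition $Z<\infty$ gives $\sum\pi_n<\infty$, and the chain is then recurrent.

The jumps into $|g,n\rangle$ form a delayed renewal process whose intervals have a density. Let $U_n$ be its renewal measure. Conditioning on the last jump gives

$$
\rho_n(t)=e^{K_nt}\rho_n(0)e^{K_n^\dagger t}+\int_0^te^{K_n(t-t')}|0\rangle\langle0|e^{K_n^\dagger(t-t')}\,dU_n(t').
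$$

If the chain is recurrent, it visits $j$ on average $\pi_j/\pi_n$ times between visits to $n$. The mean renewal interval is then $\sum_j(\pi_j/\pi_n)\mathrm{Tr}X_j=Z/\pi_n$.

We use the key renewal theorem [11]. For non-arithmetic intervals of mean $\tau\le\infty$ and directly Riemann integrable $f$, it states that $\int_0^tf(t-t')\,dU(t')\to\tau^{-1}\int_0^\infty f$. Our kernel is continuous and decays exponentially, so

$$
\rho_n(t)\to\pi_nX_n/Z=w_nY_n/Z,
$$

with limit zero if $Z=\infty$. If the chain is transient, then $Z=\infty$ and $U_n$ is a finite measure, so the limit is again zero.

For $Z=\infty$ this proves the last assertion and excludes a stationary state. For $Z<\infty$ the limit has trace one, so the blockwise convergence holds in trace norm.

**Off-diagonal blocks.** Let $Z<\infty$, and take unit vectors $\psi\in\mathcal H_l$ and $\phi\in\mathcal H_j$ with $l<j$. A record that makes $\phi$ jump into $|g,0\rangle$ would make $\psi$ jump into a negative sector, so $V_\omega\psi=0$. The Cauchy–Schwarz inequality then gives

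$$
\Big\|\int d\omega\,V_\omega|\psi\rangle\langle\phi|V_\omega^\dagger\Big\|_1\le
\Pr{}_\phi\big(\text{no jump into }|g,0\rangle\text{ before }t\big)^{1/2}.
$$

The right side tends to zero by recurrence. States supported on finitely many sectors are dense and the evolution is contractive, so every state converges to $\rho_{ss}$. The limit is therefore stationary and unique.

**Phonon distribution.** The basis vectors of a sector have different internal states, so the reduced state is diagonal. Define

$$
h_n=r(n+1)(n+\alpha)w_n=(n+1)(n+1+\beta)w_{n+1},\qquad h_{-1}=0.
$$

Then $w_n(Y_n)_{11}=(1+\xi)h_n/s$ and $w_n(Y_n)_{22}=\xi(1+\xi)h_{n-1}/s$. By (4) and the second form of $Y_{00}$,

$$
w_n(Y_n)_{00}=\frac{1+\xi}{s}(h_n+\xi h_{n-1})+\big[n+\beta-\theta(1-\xi^2)(n+1)\big]w_n .
$$

By (2), the square bracket equals $(1-\theta)[(1+r)n+r+s]$. Adding the populations of $|g,n\rangle$, $|e_1,n\rangle$ and $|e_2,n\rangle$ gives

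$$
P(n)\propto\Lambda(h_n+h_{n-1})+m_n,\qquad m_n=[(1+r)n+r+s]\,w_n,\tag{8}
$$

which is (7). ∎

Write $w(z)=\sum w_nz^n$, and define $h(z)$ and $m(z)$ likewise. The generating function $G(z)=\sum P(n)z^n$ is then

$$
G(z)\propto\Lambda(1+z)h(z)+m(z),\tag{9}
$$

$$
w={}_2F_1(\alpha,1;\beta+1;rz),\quad h=r\alpha\,{}_2F_1(\alpha+1,2;\beta+1;rz),\quad m=(1+r)zw'+(r+s)w .
$$

This gives $\bar n=G'(1)$ and $g^{(2)}(0)=G''(1)/G'(1)^2$ in closed form.

The mean-field instability line $r=1$ of Ref. [7] is thus the exact boundary, at any coupling strength. The escape for $r>1$ occurs even when $C<1$, where small-signal loss exceeds gain. On the line itself, the second case of (6) gives steady states with power-law tails.

For the rates $\gamma_c=100$ and $\gamma_h=1$ of Ref. [5], a steady state exists precisely when $g_h<10g_c$. Any non-convergence in that range comes from the finite cutoff or integration time.

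*Remark.* The solution extends to arbitrary nonzero real sideband matrix elements $A_n$, $B_n$ (with $B_0=0$), including those beyond the Lamb–Dicke expansion. Put $S_n=A_n^2+\xi B_n^2$. In (3), replace $n+\alpha$, $n+\zeta$ and $n+\beta$ by $S_n+(1+\xi)$, $S_n+\xi(1+\xi)$ and $S_n+\xi^2(1+\xi)$. The entrywise check in Lemma 1 still holds. With $w_{n+1}=w_nb_n/d_{n+1}$, the proof above shows that $\rho_{ss}$ exists and attracts all states exactly when $Z<\infty$. The remaining theorems concern the couplings of Eq. (1).

### 3.2 Threshold

For $r<1$, the moments of (7) are analytic in the parameters, so the threshold is a crossover. It becomes sharp when both couplings are reduced at fixed ratio, which means $u\to\infty$.

**Theorem 2.** Fix $\xi$ and $C$ with $r<1$, and let $u\to\infty$.

(i) If $C<1$, then $P(n)\to(1-C)C^n$ and $g^{(2)}(0)\to2$.

(ii) If $C=1$, then $\bar n\sim\sqrt{2u/[\pi(1-r)]}$ and $g^{(2)}(0)\to\pi/2$.

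(iii) If $C>1$, then

$$
\bar n=\frac{u(C-1)}{1-r}+O(1),\qquad \mathrm{Var}(n)=\frac{u(C-r)}{(1-r)^2}+O(1).
$$

*Proof.* The curly bracket in (7) is proportional to $R(n)=1+a_1n/u+a_2n^2/u^2$, with $a_1,a_2$ positive and bounded. Also

$$
\frac{w_{n+1}}{w_n}=\frac{Cu+r(n+\theta)}{u+n+1+\theta}.
$$

(i) This ratio tends to $C$ and never exceeds $\max(C,r)<1$. Dominated convergence gives the distribution and its moments.

(ii) Put $n=v\sqrt{u/(1-r)}$. Summing the logarithm of the ratio gives $w_n\to e^{-v^2/2}$. The ratio is at most $1-(1-r)(n+1)/(u+n+2)$, so $w_n\le e^{-v^2/(4+2v)}$ for large $u$. The moments of $v$ therefore converge to those of the half-normal law, which are $\langle v\rangle=\sqrt{2/\pi}$ and $\langle v^2\rangle=1$.

(iii) The ratio is at least $(1+C)/2$ for $n+2\le u(C-1)/(C+1)$, so $w(1)$ is exponentially large in $u$. Let $n_*=(r\alpha-\beta)/(1-r)=u(C-1)/(1-r)-\theta$. Multiply (5) by $\psi(n+1)$ and sum over $n$. For averages with weights $w_n/w(1)$, this gives

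$$
(1-r)\langle(n-n_*)\psi(n)\rangle=r\big\langle(n+\alpha)[\psi(n+1)-\psi(n)]\big\rangle+\frac{\beta\psi(0)}{w(1)}.
$$

Take $\psi=(n-n_*)^j$ and write $\mu_j=\langle(n-n_*)^j\rangle$. Up to exponentially small terms, $\mu_1=0$ and $\mu_2=r(\alpha-\beta)/(1-r)^2=u(C-r)/(1-r)^2$. Induction gives $\mu_j=O(u^{\lfloor j/2\rfloor})$. Finally,

$$
R(n)/R(n_*)=1+O(u^{-1})(n-n_*)+O(u^{-2})(n-n_*)^2,
$$

so reweighting by $R$ changes the mean and the variance by $O(1)$. ∎

The mean in (iii) agrees with the mean-field value of Ref. [7], whose couplings are twice ours. The value $\pi/2$ is familiar from the threshold of optical lasers [12].

The limiting Fano factor above threshold is

$$
\frac{\mathrm{Var}(n)}{\bar n}\to\frac{1-\xi^2}{1+\xi^2-\xi^2C-1/C}\ \ge\ \frac{\gamma_c+\gamma_h}{\gamma_c-\gamma_h},
$$

with equality exactly when $C=1/\xi$, that is, $g_h=g_c$. At fixed decay rates the weakly coupled laser is therefore super-Poissonian, although $g^{(2)}(0)\to1$.

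### 3.3 Wigner quasi-probability distribution

**Theorem 3.** Let $r<1$. The stationary phonon state equals the output of a 50% loss channel applied to a Fock-diagonal state with populations $\tilde P(j)>0$. Its Wigner function is

$$
W(x,p)=\frac{e^{-(x^2+p^2)}}{\pi}\sum_{j\ge0}\tilde P(j)\frac{(x^2+p^2)^j}{j!}>0,\tag{10}
$$

and $\mathrm{Var}(n)>\bar n/2$.

That 50% loss removes Wigner negativity is well known [13]. The new point is that the steady state has this form, although Eq. (1) contains no linear loss.

*Proof.* We show that all derivatives of $G$ at $z=-1$ are positive. Let $d\mu(y)=\beta(1-y)^{\beta-1}dy$ on $(0,1)$. Since $\int y^nd\mu=n!/(\beta+1)_n$,

$$
w(z)=\int f_y(z)\,d\mu(y),\qquad f_y(z)=(1-ryz)^{-\alpha}.\tag{11}
$$

Every function $(1-ryz)^{-a}$ with $a>0$ has positive derivatives of all orders at $z=-1$. For any constant $b$,

$$
zf_y'+bf_y=q\,(1+z)(1-ryz)^{-\alpha-1}+(b-q)f_y,\qquad q=\frac{\alpha ry}{1+ry}.\tag{12}
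$$

Put $s'=(r+s)/(1+r)$. By (2), $0<q<\alpha r/(1+r)=\theta s'$. Taking $b=s'$ in (12) shows that $m=(1+r)(zw'+s'w)$ has positive derivatives of all orders at $-1$.

Next, $h=E'$ with $E=zw'+\beta w$. There are two cases.

- If $s\le1$, then $\theta s'\le\theta<\beta$. Equation (12) with $b=\beta$ shows that $E$ has positive derivatives at $-1$.
- If $s>1$, then $\beta>1$ by (2). The coefficients of $E$ are $\beta r^n(\alpha)_n/(\beta)_n$, so the same conclusion follows from

$$
E(z)=\beta(\beta-1)\int_0^1f_y(z)(1-y)^{\beta-2}dy.\tag{13}
$$

By (9), $\tilde P(j):=2^jG^{(j)}(-1)/j!>0$ for all $j$. The function $G$ is analytic off $[1/r,\infty)$, so its Taylor series at $-1$ has radius greater than 2. Hence

$$
G(z)=\sum_j\tilde P(j)\Big(\frac{1+z}2\Big)^j,\qquad\sum_j\tilde P(j)=1.
$$

This is the generating function of $\tilde P$ after each quantum is kept with probability $1/2$.

The Fock state $|n\rangle$ has Wigner function $(-1)^ne^{-\varrho^2}L_n(2\varrho^2)/\pi$, with $\varrho^2=x^2+p^2$. The identity $\sum_n\binom jn(-1)^nL_n(v)=v^j/j!$ then gives (10). Finally, $\mathrm{Var}(n)=\bar n/2+\mathrm{Var}_{\tilde P}(j)/4>\bar n/2$. ∎

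### 3.4 Second-order correlation function

**Theorem 4.** For all parameters with $r<1$,

$$
\mathrm{Var}(n)>\bar n-\frac14,\qquad\text{equivalently}\qquad g^{(2)}(0)>1-\frac1{4\bar n^2}.\tag{14}
$$

For every $\bar n>1/2$, the right sides are the infima over all parameters giving that mean. Specifically, for $g_h=g_c$ and $\xi\to0$ at fixed $s$,

$$
P(n)\to\frac{e^{-s}}2\left[\frac{s^n}{n!}+\frac{n\,s^{n-1}}{n!}\right],\qquad \bar n\to s+\frac12,\qquad\mathrm{Var}(n)\to s+\frac14.\tag{15}
$$

*Proof.* For a generating function $f$ with nonnegative coefficients, let $\Delta[f]$ be the variance minus the mean of the normalized distribution. Define

$$
\mathcal V[f]=f(1)\Big(\Delta[f]+\frac14\Big)=\min_{a\in\mathbb R}\sum_nf_n\Big[(n-a)^2-n+\frac14\Big].
$$

The quantity $\Delta$ is additive under products. As a minimum of linear functionals, $\mathcal V$ is superadditive under sums and integrals. Moreover,

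$$
\Delta[(1-ryz)^{-a}]\ge0,\qquad \Delta[1+\tau z]=-\frac{\tau^2}{(1+\tau)^2}.
$$

By (9), it suffices to prove

$$
2\Lambda h(1)\Delta[h]+\mathcal V[m]>0.\tag{16}
$$

**Step 1: $\mathcal V[m]>0$.** In (12) with $b=s'$, the first term has $\mathcal V\ge0$ and the second has $\mathcal V>0$. Thus (16) holds whenever $\Delta[h]\ge0$. This covers $s>1$, because (13) then makes $h$ a positive mixture of the functions $(1-ryz)^{-\alpha-1}$. From now on let $s\le1$.

**Step 2: reduction to a small parameter region.** Put $\ell=n+1+\beta$ and

$$
T_n=\frac{(n+1)h_{n+1}}{h_n}=\frac{r(n+2)(n+1+\alpha)}{\ell}.
$$

With weights $h_n$, one has $\langle n\rangle=\langle T_n\rangle$ and $\langle n(n-1)\rangle=\langle T_nT_{n+1}\rangle$. Using $\langle T_n\rangle^2\le\langle T_n^2\rangle$, we obtain

$$
-h(1)\Delta[h]\le\sum_nh_nT_n(T_n-T_{n+1}).\tag{17}
$$

Let $\chi=\xi/(1-\theta)$, so that $r=\theta(1-\theta)\chi^2$, and let $v_n=\chi^2\ell(\ell+1)$. By (2),

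$$
T_n-T_{n+1}=\frac{r(\alpha-\beta)(1-\beta)}{\ell(\ell+1)}-r\le\frac{\theta(1-\theta)}{\ell(\ell+1)}\big[s(1-s)-v_n\big].\tag{18}
$$

If $s=1$ or $\chi\ge1/2$, this is negative for all $n$, and Step 1 applies. It remains to treat $s<1$ and $\xi<(1-\theta)/2$.

**Step 3: the possible deficit of $h$.** Equation (5) gives

$$
h_nT_n=\frac{(n+1)(n+2)}{\ell}\,r^2(n+\alpha)(n+1+\alpha)\,w_n .
$$

Furthermore,

$$
r(n+\alpha)\le r(n+1+\alpha)=\theta\big[s+(1-\theta)\chi^2(n+1+\theta)\big]\le\theta(s+v_n/2).
$$

For $v\ge0$, we have $(1+v/2s)^2\le e^{v/s}$ and $1-v/[s(1-s)]\le e^{-v/s}$. Therefore

$$
(s+v/2)^2\,[s(1-s)-v]_+\le s^3(1-s)\le s^2/4 .
$$

Combining these bounds with (17), (18) and $\Lambda(1-\theta)=(1+\xi)^2/s$ yields

$$
-2\Lambda h(1)\Delta[h]\le\frac s2\,\theta^3(1+\xi)^2\sum_n\frac{(n+1)(n+2)}{\ell^2(\ell+1)}\,w_n .
$$

The three factors of $\theta$ are absorbed by

$$
\theta(1+\xi)^2\le\frac{\theta(3-\theta)^2}4\le1,\qquad \frac{\theta(n+2)}\ell\le\frac{2\theta}{1+\theta}\le1,\qquad\theta\le\beta .
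$$

Since $\int y^{n+1}(1-y)\,d\mu=\frac{\beta(n+1)}{\ell(\ell+1)}\int y^nd\mu$, we arrive at

$$
-2\Lambda h(1)\Delta[h]\le\frac s2\sum_n\frac{\beta(n+1)}{\ell(\ell+1)}\,w_n=\frac s2\int y(1-y)f_y(1)\,d\mu(y).\tag{19}
$$

**Step 4: the surplus of $m$.** From (11) and (2),

$$
m(z)=(r+s)\int(1+\tau z)(1-ryz)^{-\alpha-1}d\mu(y),\qquad\tau=\theta(1-\xi^2)y .
$$

Here $0\le\tau\le y<1$, so

$$
(1+\tau)\Big[\frac14-\frac{\tau^2}{(1+\tau)^2}\Big]=\frac{(1-\tau)(1+3\tau)}{4(1+\tau)}\ge\frac{1-\tau^2}4\ge\frac{1-y^2}4>\frac{y(1-y)}2 .
$$

By superadditivity, $\mathcal V[m]$ strictly exceeds the right side of (19). This proves (16), and hence (14).

**Sharpness.** For $g_h=g_c$ one has $C=1/\xi$ and $r=\xi$. As $\xi\to0$ at fixed $s$, we get $\beta\to1$, $r\alpha\to s$ and $\Lambda\to\infty$. Thus $h_n\to s^{n+1}/n!$, and $m_n$ becomes negligible in (8).

The bound $w_{n+1}/w_n\le r+r\alpha/(n+1)$ gives convergence of the moments, locally uniformly in $s$. This proves (15). Since $\bar n$ is continuous in $s$, any prescribed $\bar n>1/2$ can be maintained along the limit. ∎

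The limiting state (15) is sub-Poissonian for every $s$. Its Fano factor tends to $1/2$ as $s\to0$, and its Wigner function vanishes at the origin. So neither inequality of Theorem 3 can be improved by a uniform margin.

## 4. Experimental scheme

### 4.1 Generation of sub-Poissonian phonon laser states

The states near the limit (14) need only the $^{40}\mathrm{Ca}^+$ configuration of Refs. [5,7]. A convenient operating point is

$$
g_h=g_c=\tfrac12\sqrt{\gamma_h(\gamma_h+\gamma_c)},\qquad\gamma_h<\gamma_c .
$$

There $s=\beta=1$, $r=\xi$ and $\alpha=1/\xi$, and (9) becomes elementary:

$$
G(z)\propto\big[1+3\xi+\xi^2+(1+2\xi)z\big](1-\xi z)^{-1-1/\xi}.
$$

With $p_0=(1+2\xi)/(2+5\xi+\xi^2)$, it follows that

$$
\bar n=\frac{1+\xi}{1-\xi}+p_0,\qquad \mathrm{Var}(n)-\bar n=\frac{\xi(1+\xi)}{(1-\xi)^2}-p_0^2 .
$$

For the ratio $\xi=0.1$ of Ref. [7], these formulas give $\bar n\approx1.70$ and $g^{(2)}(0)\approx0.968$. For the ratio $\xi=0.01$ of Ref. [5], they give $\bar n\approx1.52$ and $g^{(2)}(0)\approx0.897$, close to the limit $0.891$ at that mean. Sub-Poissonian statistics thus occur at first order in the Lamb–Dicke parameter.

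### 4.2 Measurement of the phonon laser state

Measured phonon distributions can be fitted to (7) with the three parameters $\xi$, $C$ and $s$, without a Fock cutoff. The Wigner function can be reconstructed from the characteristic function [14] and compared with (10).

A negative stationary Wigner function, or a violation of (14), would establish dynamics beyond Eq. (1), whatever the calibration of the couplings and rates. The higher-order Lamb–Dicke terms of Ref. [6] are one candidate for such dynamics.

## 5. Summary

The three-level single-ion phonon laser has an exact hypergeometric steady state. It exists precisely under condition (6) and attracts all initial states. The solution fixes the stability boundary at any coupling strength and gives the statistics across the threshold.

Throughout the stable region, the Wigner function is strictly positive and the phonon-number variance lies less than $1/4$ below the Poisson value. The constant $1/4$ is optimal at every mean phonon number above $1/2$.

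These results concern Eq. (1), which omits photon recoil, trap heating and laser dephasing. Relaxation rates and the delayed correlation $g^{(2)}(\tau)$ are not determined here.

## References

[1] K. Vahala et al., Nat. Phys. **5**, 682 (2009).

[2] T. Behrle et al., Phys. Rev. Lett. **131**, 043605 (2023).

[3] S.-W. He, Z.-J. Deng, Y. Xie, Y.-Y. Wang and P.-X. Chen, arXiv:2404.08214.

[4] M. R. Hush, W. Li, S. Genway, I. Lesanovsky and A. D. Armour, arXiv:1412.1863.

[5] Y. Dong, S. He, Z. Deng, P. Li, L. Chen and M. Feng, *Single-ion phonon laser in the quantum regime*, arXiv:2603.01585.

[6] D. Baur, T. Behrle, I. Rojkov, J. Jeske, S. Yelin, J. Home and F. Reiter, *Quantum theory for phonon lasing and non-classical state generation in mixed-species and single trapped ions*, arXiv:2604.18295.

[7] P.-D. Li et al., *Finite-time electrometry with a quantum-regime single-ion phonon laser*, arXiv:2606.21068.

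[8] F. Carollo, R. L. Jack and J. P. Garrahan, Phys. Rev. Lett. **122**, 130605 (2019); C. A. Brown, K. Macieszczak and R. L. Jack, arXiv:2308.14107.

[9] M. O. Scully and W. E. Lamb, Phys. Rev. **159**, 208 (1967).

[10] P. Gartner, arXiv:1105.2189.

[11] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chap. XI.

[12] H. Risken, Z. Phys. **186**, 85 (1965).

[13] Z. Van Herstraeten and N. J. Cerf, *Quantum Wigner entropy*, arXiv:2105.12843.

[14] C. Flühmann and J. P. Home, Phys. Rev. Lett. **125**, 043602 (2020).
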